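\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{Superlensing using hyperbolic metamaterials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bonnetier and Nguyen on superlensing by hyperbolic metamaterials in the quasistatic regime. The lossy field is obtained from the lossless one by an explicit function of a bounded self-adjoint operator, and this yields the uniform bound and the strong convergence together. The two lenses of the theorem are treated by one computation: each rotates the Cauchy data of every spherical mode through a whole number of turns.
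\end{abstract}

\section{Introduction}

Hyperbolic metamaterials (HMMs) are artificial media whose material tensor has eigenvalues of both signs. Jacob et al.~\cite{Jacob} proposed them for imaging below the diffraction limit, and Liu et al.~\cite{Liu} built such a lens. Bonnetier and Nguyen~\cite{BN} then designed two hyperbolic shells which, in the limit of vanishing loss, magnify an arbitrary object exactly. A result of this kind had been obtained for negative index materials in~\cite{Ng-Superlensing}. The difficulty with HMMs is that the equation is hyperbolic in the lens and elliptic around it. The purpose of this paper is to simplify the proof of the main theorem of~\cite{BN}.

We begin with the setting. Let $d=2,3$ and $0<r_1<r_2$, and let $B_r\subset\mR^d$ be the open ball of radius $r$ about the origin. Write $x=r\omega$ with $\omega\in S:=\partial B_1$, and $e_r=x/|x|$. The lens fills the shell $D:=B_{r_2}\setminus\overline{B_{r_1}}$ with the material
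\begin{equation}\label{lens}
A^H=s(r)\Big(r^{1-d}\,e_r\otimes e_r-r^{3-d}\,(I-e_r\otimes e_r)\Big).
\end{equation}
The two schemes of~\cite{BN} correspond to two choices of the sign $s$:
\begin{itemize}
\item the \emph{tuned} lens: $d=2$, $s\equiv1$, and $r_2-r_1\in2\pi\mathbb{N}_+$;
\item the \emph{complementary} lens: $d=2,3$, and $s(r)=\operatorname{sign}\big(r-\frac{r_1+r_2}{2}\big)$.
\end{itemize}
The object is a real, symmetric, bounded, uniformly elliptic matrix-valued function $a$ in $B_{r_1}$ such that
\begin{equation}\label{smooth}
a\mbox{ is of class $C^1$ in a neighborhood of $\partial B_{r_1}$}.
\end{equation}
Let $\Omega$ be a smooth bounded connected open set containing $\overline{B_{r_2}}$, and put $\kappa=r_1/r_2$. The medium with loss $\delta\ge0$ and the magnified medium are
\begin{equation*}
A_\delta=\begin{cases} I&\mbox{in }\Omega\setminus B_{r_2},\\ A^H-i\delta I&\mbox{in }D,\\ a&\mbox{in }B_{r_1},\end{cases}
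\qquad
\hat A(x)=\begin{cases} I&\mbox{in }\Omega\setminus B_{r_2},\\ \kappa^{d-2}a(\kappa x)&\mbox{in }B_{r_2}.\end{cases}
\end{equation*}
Given $f\in L^2(\Omega)$ with $\int_\Omega f=0$, we compare the weak solutions of
\begin{align}
\dive(A_\delta\nabla u_\delta)&=f\ \mbox{ in }\Omega,&\partial_\nu u_\delta&=0\ \mbox{ on }\partial\Omega,\label{eq-delta}\\
\dive(\hat A\nabla\hat u)&=f\ \mbox{ in }\Omega,&\partial_\nu\hat u&=0\ \mbox{ on }\partial\Omega,\label{eq-hat}
\end{align}
in the space $H^1_m(\Omega):=\{u\in H^1(\Omega);\ \int_{\partial\Omega}u=0\}$. On this space $\|\nabla u\|_{L^2(\Omega)}$ is an equivalent norm, by Poincar\'e's inequality. By the Lax--Milgram lemma, \eqref{eq-hat} has a unique solution, and $\|\hat u\|_{H^1(\Omega)}\le C\|f\|_{L^2(\Omega)}$. Throughout, $C$ denotes a positive constant independent of $f$ and $\delta$.

The following result is \cite[Theorem 1]{BN}.

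\begin{theorem}\label{thm}
Let $A^H$ be the tuned or the complementary lens, and let $f\in L^2(\Omega)$ satisfy $\int_\Omega f=0$ and $\supp f\subset\Omega\setminus B_{r_2}$. For every $0\le\delta<1$, problem \eqref{eq-delta} has a unique solution $u_\delta\in H^1_m(\Omega)$. Moreover,
\begin{equation*}
\|u_\delta\|_{H^1(\Omega)}\le C\|f\|_{L^2(\Omega)},\qquad u_\delta\to u_0\ \mbox{ strongly in }H^1(\Omega)\mbox{ as }\delta\to0,
\end{equation*}
and $u_0=\hat u$ in $\Omega\setminus B_{r_2}$.
\end{theorem}

The only earlier proof known to us is that of~\cite{BN}.\footnote{Our description of \cite{BN}, and the numbering of its statements, follow the arXiv version of June 2016.} It is written at finite frequency, separately for each lens, and the adaptation to Theorem~\ref{thm} is left to the reader. It builds $u_0$ from $\hat u$ through the Cauchy problem for the wave equation, using periodicity for one lens and reflection for the other. It then bounds $u_\delta-u_0$ by a stability estimate, proved by contradiction from compactness and unique continuation. A second use of that estimate turns weak convergence into strong convergence. For negative index materials, a direct energy proof of such an estimate is given in \cite[Lemma 2.1]{Ng-survey}.

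We keep from~\cite{BN} the plan of constructing $u_0$ from $\hat u$, which goes back to~\cite{Ng-Complementary}, and the use of separation of variables. The proof is shortened in two ways.

First, no stability estimate is needed. Adding a large multiple of $I$ to $A^H$ produces an elliptic reference medium. In its energy space there is a bounded self-adjoint operator $K$ such that $u_\delta-u_0=h_\delta(K)u_0$, with an explicit function $|h_\delta|\le1$. The passage to the limit is then dominated convergence. Spectral representations of this type are classical for two-phase composites \cite{Bergman,GP}, and were used for anomalous resonance in~\cite{ACKLM}. Our $K$ is the Poincar\'e variational operator of \cite{KPS,BDT}, taken relative to the shifted medium.

Second, the periodicity and the reflection are replaced by a single $2\times2$ rotation matrix. It gives the existence, the uniqueness and the bound for $u_0$, for both lenses.

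Both proofs also need a classical regularity property of $\hat u$ at $\partial B_{r_2}$. In \cite[Lemma 2]{BN} it is referred to Nirenberg's method of difference quotients~\cite{Nirenberg}. We prove it in full by that method, with rotations in place of translations.

Section~\ref{sect-lemmas} fixes notation and contains two lemmas, neither of which depends on the form of the lens. Theorem~\ref{thm} is proved in Section~\ref{sect-proof}.

\section{Two preliminary lemmas}\label{sect-lemmas}

\subsection{Removing the loss}

We use the spectral theorem in the following form \cite[Chapter VII]{RS}. Let $K$ be a bounded self-adjoint operator on a Hilbert space, and let $u$ be a vector. There is a finite positive measure $\mu$ on $\mR$ such that $\|h(K)u\|^2=\int|h|^2\,d\mu$ for every bounded Borel function $h$, and $\mu$ can have atoms only at eigenvalues of $K$.

\begin{lemma}\label{lem-loss}
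For $\delta>0$, problem \eqref{eq-delta} has a unique solution $u_\delta\in H^1_m(\Omega)$. If it also has a unique solution $u_0\in H^1_m(\Omega)$ for $\delta=0$, then $\|u_\delta\|_{H^1(\Omega)}\le C\|u_0\|_{H^1(\Omega)}$, and $u_\delta\to u_0$ in $H^1(\Omega)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $\one_D$ be the characteristic function of $D$, and fix $M>0$ so large that $A_0+M\one_DI$ is uniformly elliptic in $\Omega$. Then
\begin{equation*}
\langle u,\varphi\rangle:=\int_\Omega(A_0+M\one_DI)\nabla u\cdot\nabla\bar\varphi
\end{equation*}
is an inner product on $H^1_m(\Omega)$, and its norm $\|\cdot\|$ is equivalent to the $H^1$ norm. By the Riesz theorem, the identities
\begin{equation*}
\langle Ku,\varphi\rangle=\int_D\nabla u\cdot\nabla\bar\varphi,\qquad\langle F,\varphi\rangle=-\int_\Omega f\bar\varphi\qquad\mbox{for }\varphi\in H^1_m(\Omega)
\end{equation*}
define a bounded self-adjoint operator $K$ and a vector $F$. Since $\int_\Omega f=0$, it suffices to test \eqref{eq-delta} on $H^1_m(\Omega)$. So for every $\delta\ge0$ the problem reads
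\begin{equation*}
\big(1-(M+i\delta)K\big)u_\delta=F.
\end{equation*}
For $\delta>0$ this operator is invertible, because $1-(M+i\delta)t$ has no real zero. Substituting $F=(1-MK)u_0$, we obtain
\begin{equation*}
u_\delta-u_0=h_\delta(K)u_0,\qquad\mbox{where }\ h_\delta(t)=\frac{i\delta t}{1-Mt-i\delta t}.
\end{equation*}
On $\mR$ we have $|h_\delta|\le1$, whence $\|u_\delta-u_0\|\le\|u_0\|$. Also $h_\delta(t)\to0$ for $t\ne1/M$, and $1/M$ is not an eigenvalue of $K$, since $u_0$ is unique. Therefore $\|u_\delta-u_0\|^2=\int|h_\delta|^2\,d\mu\to0$ by dominated convergence.
\end{proof}

\subsection{The Cauchy data of the magnified field}

Let $(Y_n)_{n\ge0}$ be a real orthonormal basis of $L^2(S)$ made of spherical harmonics, with $-\Delta_SY_n=\lambda_n^2Y_n$. Here $Y_0$ is constant, $\lambda_0=0$, and $\lambda_n\ge1$ for $n\ge1$. When $d=2$, every $\lambda_n$ is an integer.

Let $A$ stand for $A_0$ or $\hat A$. If $u\in H^1$ and $\dive(A\nabla u)\in L^2$ in a shell, set
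\begin{equation*}
y_n(r)=\int_Su(r\omega)Y_n(\omega)\,d\omega,\qquad p_n(r)=r^{d-1}\int_S(A\nabla u\cdot e_r)(r\omega)Y_n(\omega)\,d\omega.
\end{equation*}
We call the sequence $(y_n(r),p_n(r))_{n\ge0}$ the \emph{Cauchy data} of $u$ at radius $r$. Green's formula with test functions $\psi(r)Y_n(\omega)$ shows that $y_n$ and $p_n$ are $H^1$ functions of $r$. It also shows that their values at the ends of the shell are the coefficients of the traces of $u$ and of $r^{d-1}A\nabla u\cdot e_r$. The usual transmission conditions thus take the following form: \emph{two $H^1$ solutions on the two sides of a sphere $\partial B_r$ join into an $H^1$ solution if and only if their Cauchy data at $r$ agree.}

Denote by $(g_n,q_n)_{n\ge0}$ the Cauchy data of $\hat u$ at $r_2$.

\begin{lemma}\label{lem-data}
We have $\displaystyle\sum_{n\ge0}\big(\lambda_n^2|g_n|^2+|q_n|^2\big)\le C\|f\|_{L^2(\Omega)}^2$.
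\end{lemma}

\begin{proof}
By \eqref{smooth}, there is $0<\eps<r_2/2$ such that $\overline{B_{r_2+2\eps}}\subset\Omega$ and $\hat A$ is Lipschitz in $B_{r_2}\setminus B_{r_2-2\eps}$. Take $\chi\in C_c^\infty(r_2-2\eps,r_2+2\eps)$ with $\chi=1$ on $[r_2,r_2+\eps]$. For $j<k$, write $L_{jk}=x_j\partial_k-x_k\partial_j=Jx\cdot\nabla$ with $J$ an antisymmetric matrix, and set
\begin{equation*}
\Phi_t(x)=e^{t\chi(|x|)J}x\qquad\mbox{for }|t|\le1.
\end{equation*}
This is the flow of the smooth divergence-free field $\chi(|x|)Jx$. It preserves volume, so $\|\varphi\circ\Phi_{-t}-\varphi\|_{L^2}\le C|t|\,\|\nabla\varphi\|_{L^2}$ for $\varphi\in H^1(\Omega)$. It also maps each sphere $\partial B_r$ to itself, so no point crosses the interface. Hence
\begin{equation*}
\hat A_t:=(D\Phi_t)^{-1}(\hat A\circ\Phi_t)(D\Phi_t)^{-T}\quad\mbox{satisfies}\quad\|\hat A_t-\hat A\|_{L^\infty(\Omega)}\le C|t|.
\end{equation*}
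Put $\hat u_t=\hat u\circ\Phi_t$. Test \eqref{eq-hat} with $\bar\varphi\circ\Phi_{-t}$, change variables, and subtract \eqref{eq-hat} tested with $\bar\varphi$. This gives
\begin{equation*}
\int_\Omega\hat A\nabla(\hat u_t-\hat u)\cdot\nabla\bar\varphi=\int_\Omega(\hat A-\hat A_t)\nabla\hat u_t\cdot\nabla\bar\varphi-\int_\Omega f\,(\bar\varphi\circ\Phi_{-t}-\bar\varphi).
\end{equation*}
The right side is at most $C|t|\,\|f\|_{L^2}\|\nabla\varphi\|_{L^2}$ in modulus. The choice $\varphi=\hat u_t-\hat u$ yields $\|\nabla(\hat u_t-\hat u)\|_{L^2}\le C|t|\,\|f\|_{L^2}$. Dividing by $t$ and letting $t\to0$, we find
\begin{equation*}
\|L_{jk}\hat u\|_{H^1(N)}\le C\|f\|_{L^2(\Omega)},\qquad\mbox{where }N=B_{r_2+\eps}\setminus\overline{B_{r_2}}.
\end{equation*}
The fields $L_{jk}$ span the tangent spaces of the spheres and commute with $\partial_r$. So the only second derivative left to estimate in $N$ is the radial one, and the equation $\Delta\hat u=f$ gives
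\begin{equation*}
\partial_r^2\hat u=f-\frac{d-1}{r}\,\partial_r\hat u-\frac1{r^2}\sum_{j<k}L_{jk}^2\hat u.
\end{equation*}
Thus $\|\hat u\|_{H^2(N)}\le C\|f\|_{L^2(\Omega)}$. By Parseval's identity, the sum in the lemma equals $\int_S\big(|\nabla_S\hat u|^2+r_2^{2d-2}|\partial_r\hat u|^2\big)(r_2\omega)\,d\omega$, with traces taken from $N$. The trace theorem concludes the proof.
\end{proof}

\section{Superlensing for both schemes}\label{sect-proof}

Set $\tau(r)=\int_{r_2}^rs(\rho)\,d\rho$. For the complementary lens, $\tau(r_1)=0$. For the tuned lens, $\tau(r_1)\in2\pi\mZ$ and the $\lambda_n$ are integers. In both cases,
\begin{equation}\label{turns}
\lambda_n\tau(r_1)\in2\pi\mZ\qquad\mbox{for all }n\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm}]
By Lemma~\ref{lem-loss}, it suffices to show that \eqref{eq-delta} with $\delta=0$ has a unique solution $u_0\in H^1_m(\Omega)$, that $\|u_0\|_{H^1(\Omega)}\le C\|f\|_{L^2(\Omega)}$, and that $u_0=\hat u$ in $\Omega\setminus B_{r_2}$.

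\medskip\noindent\emph{Step 1: Crossing the lens.} In polar coordinates, \eqref{lens} gives
\begin{equation*}
\int_DA^H\nabla u\cdot\nabla\bar\varphi=\int_{r_1}^{r_2}s(r)\int_S\big(\partial_ru\,\partial_r\bar\varphi-\nabla_Su\cdot\nabla_S\bar\varphi\big)\,d\omega\,dr,
\end{equation*}
and $p_n=sy_n'$ in $(r_1,r_2)$. Recall that $s^2=1$. Hence $u\in H^1(D)$ solves $\dive(A^H\nabla u)=0$ in $D$ if and only if
\begin{equation}\label{ode}
y_n'=s\,p_n,\qquad p_n'=-s\,\lambda_n^2\,y_n\qquad\mbox{for all }n\ge0.
\end{equation}
Since $\tau'=s$, for $n\ge1$ this linear system is solved by a rotation:
\begin{equation}\label{rotation}
\begin{pmatrix}\lambda_ny_n(r)\\ p_n(r)\end{pmatrix}=
\begin{pmatrix}\cos\lambda_n\tau(r)&\sin\lambda_n\tau(r)\\ -\sin\lambda_n\tau(r)&\cos\lambda_n\tau(r)\end{pmatrix}
\begin{pmatrix}\lambda_ny_n(r_2)\\ p_n(r_2)\end{pmatrix}.
\end{equation}
If the total flux vanishes, that is, if $p_0(r_2)=0$, then $p_0\equiv0$ and $y_0$ is constant. In that case \eqref{turns} and \eqref{rotation} give, for all $n\ge0$,
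\begin{gather}
\big(y_n(r_1),p_n(r_1)\big)=\big(y_n(r_2),p_n(r_2)\big),\label{same}\\
|y_n'(r)|^2+\lambda_n^2|y_n(r)|^2=\lambda_n^2|y_n(r_2)|^2+|p_n(r_2)|^2\quad\mbox{for a.e. }r\in(r_1,r_2).\label{energy}
\end{gather}

\medskip\noindent\emph{Step 2: Dilating the object.} Let $u\in H^1(B_{r_1})$, and put $v(x)=u(\kappa x)$ in $B_{r_2}$. Then $(\hat A\nabla v)(x)=\kappa^{d-1}(a\nabla u)(\kappa x)$. So $\dive(a\nabla u)=0$ in $B_{r_1}$ if and only if $\dive(\hat A\nabla v)=0$ in $B_{r_2}$. When this holds, the Cauchy data of $v$ at $r_2$ are those of $u$ at $r_1$, because $\kappa r_2=r_1$.

\medskip\noindent\emph{Step 3: Uniqueness.} Let $u\in H^1_m(\Omega)$ solve \eqref{eq-delta} with $\delta=0$. Since $f=0$ in $B_{r_2}$, the divergence theorem gives $p_0(r_2)=0$, so \eqref{same} holds. By Step 2, the function equal to $u$ in $\Omega\setminus B_{r_2}$ and to $u(\kappa\,\cdot)$ in $B_{r_2}$ has the same Cauchy data on both sides of $\partial B_{r_2}$. It therefore solves \eqref{eq-hat}, and so it equals $\hat u$. This determines $u$ outside $D$ and shows that its Cauchy data at $r_2$ are $(g_n,q_n)$. Then \eqref{ode} determines $u$ in $D$.

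\medskip\noindent\emph{Step 4: Existence.} The divergence theorem applied to $\hat u$ in $B_{r_2}$ gives $q_0=0$. Let $(y_n,p_n)$ be the solution of \eqref{ode} with value $(g_n,q_n)$ at $r_2$. By \eqref{energy} and Lemma~\ref{lem-data},
\begin{equation}\label{sum}
\sum_{n\ge0}\int_{r_1}^{r_2}\big(|y_n'|^2+\lambda_n^2|y_n|^2\big)\,dr=(r_2-r_1)\sum_{n\ge0}\big(\lambda_n^2|g_n|^2+|q_n|^2\big)\le C\|f\|_{L^2(\Omega)}^2.
\end{equation}
Moreover, $\lambda_n\ge1$ for $n\ge1$, and $|y_0|=|g_0|\le C\|\hat u\|_{H^1(\Omega)}$. So the series $w=\sum_ny_n(r)Y_n(\omega)$ converges in $H^1(D)$, and $\|w\|_{H^1(D)}\le C\|f\|_{L^2(\Omega)}$. By Step 1, $\dive(A^H\nabla w)=0$ in $D$. Define
\begin{equation*}
u_0(x)=\begin{cases}\hat u(x)&\mbox{in }\Omega\setminus B_{r_2},\\ w(x)&\mbox{in }D,\\ \hat u(x/\kappa)&\mbox{in }B_{r_1}.\end{cases}
\end{equation*}
This function solves the equation in each of the three regions. By \eqref{same} and Step 2, its Cauchy data are $(g_n,q_n)$ on both sides of both spheres. Hence $u_0$ belongs to $H^1_m(\Omega)$ and solves \eqref{eq-delta} with $\delta=0$. By construction, $\|u_0\|_{H^1(\Omega)}\le C\|f\|_{L^2(\Omega)}$ and $u_0=\hat u$ in $\Omega\setminus B_{r_2}$.
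\end{proof}

\begin{remark}
The proof applies unchanged in any dimension $d\ge2$, to any measurable $s:(r_1,r_2)\to\{-1,1\}$ satisfying \eqref{turns}, and to objects that are only Lipschitz near $\partial B_{r_1}$. The finite frequency variants in \cite{BN} are not addressed here.
\end{remark}

\begin{remark}
The estimate of Lemma~\ref{lem-data} cannot be avoided. Steps 1--3 do not use \eqref{smooth}, and they show that the equality in \eqref{sum} holds for any $H^1$ solution of the lossless problem. The estimate is therefore a consequence of Theorem~\ref{thm}.
\end{remark}

\begin{remark}
Two details differ from the arXiv version of \cite{BN}. Matching fluxes on $\partial B_{r_2}$ gives $\partial_rw=r_2^{d-1}\partial_r\hat u$, where the derivative of $\hat u$ is taken from outside; the factor $r_2^{d-1}$ is omitted there. Also, \eqref{ode} admits the solution $y_0=\tau$, which is not periodic for the tuned lens. It is ruled out above because the total flux vanishes.
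\end{remark}

\end{document}
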